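\documentclass[aps,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{On the validity of long-wave equations and their shock waves in a discrete nonlinear Schr\"odinger lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that small long waves on a constant background of the Salerno lattice obey a single fifth-order equation. The error bound is uniform in the lattice parameters and holds on the natural time scale of the wave. It justifies the KdV, mKdV, fifth-order KdV and KdV(2) reductions, which had been derived formally, as well as the crossovers between them. Pulses, steps and pairs of counter-propagating waves are allowed, and the proof applies to a wider class of lattices without using integrability. As a consequence, the lattice follows the small-dispersion solutions of the KdV, mKdV and KdV(2) equations through wave breaking.
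\end{abstract}
\maketitle

\section{Introduction}

A smooth pulse in a weakly dispersive conservative medium steepens and then breaks into an expanding train of oscillations, called a dissipationless shock wave \cite{GP}. In a lattice such waves are usually studied by first passing to a continuous equation. The shock needs a long time to form, so one has to know that this replacement remains accurate for long enough.

Our main example is the Salerno model \cite{Salerno}
\begin{equation}
i\dot q_n+(1-\eta|q_n|^2)(q_{n+1}+q_{n-1}-2q_n)+2(\rho^2-|q_n|^2)q_n=0,
\qquad 0\le\eta\le1,\quad \rho>0,\quad \eta\rho^2<1,
\label{salerno}
\end{equation}
which becomes the integrable Ablowitz--Ladik (AL) lattice at $\eta=1$. Konotop and Salerno \cite{KS} reduced the dynamics near $q_n=\rho$ to a Korteweg--de Vries (KdV) equation, with nonlinear and dispersive coefficients proportional to
\begin{equation}
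\alpha=\frac{3-4\eta\rho^2}{\rho(1-\eta\rho^2)},\qquad
\beta=\frac{3(1-\eta\rho^2)-\rho^2}{24\rho^2}.
\label{ab}
\end{equation}
Kamchatnov, Spire and Konotop \cite{KSK} examined the zeros of these coefficients. They found the modified KdV (mKdV) equation on the line $\alpha=0$ and a fifth-order KdV equation on the line $\beta=0$. At the intersection $\eta=1$, $\rho^2=3/4$ they found the second equation of the KdV hierarchy, KdV(2). They then described the mKdV and KdV(2) shocks by the Whitham method. These reductions are formal. As far as we know, later work on them is also formal or numerical (see, e.g., \cite{LPS,dam}).

Error bounds exist for related problems. For the Fermi--Pasta--Ulam chain the KdV limit was justified in \cite{SW} and has been extended to logarithmically long times and rough data \cite{KP,KL,HJ}. The modified limits in \cite{KP} concern chains from which the lower nonlinear terms are absent. The same is true of the mKdV limit of the AL lattice on zero background \cite{KOVW}. For continuous nonlinear Schr\"odinger equations the KdV limit is proved in \cite{BGSS,CR}, and a common framework for several long-wave limits is given in \cite{ST}. Higher KdV equations are obtained in \cite{Wegner} as the leading terms of higher Schr\"odinger flows. The closest work to ours is that of Chiron \cite{Chiron}, who considered a continuous equation with vanishing KdV coefficient and justified the mKdV limit in part.

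The difficulty can be seen from the scales. For a wave of amplitude $a$ and wave number $\varepsilon$, the usual energy estimate controls the error for times of order $1/(a\varepsilon)$. This time does not grow when $\alpha=0$, since the lattice still has quadratic terms. It equals $\varepsilon^{-2}$ in the mKdV regime, where $\varepsilon^{-3}$ is needed, and $\varepsilon^{-3}$ in the KdV(2) regime, where $\varepsilon^{-5}$ is needed. Moreover, the lattice has no conserved momentum that could be combined with the energy.

This paper has two aims. The first is to prove one error bound that reaches the required times in the whole region (\ref{salerno}). It is stated in Sec.~\ref{small}, where the four regimes of \cite{KSK} and their neighborhoods are obtained as special cases, and is proved in Sec.~\ref{proof}. The second aim is to show that the shock waves of the reduced equations do occur in the lattice (Sec.~\ref{shock}).

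The proof uses the relative energy \cite{Dafermos} with a monotone moving weight. Such weights go back to Kato's smoothing estimate \cite{Kato}. They appear in solution-dependent form in \cite{CKS}, as the ghost weight in \cite{Alinhac}, and in a lattice virial identity in \cite{Mizumachi}. The new step is a flux inequality accurate to fourth order in $\varepsilon$. With a suitable strength of the weight, it absorbs the quadratic terms for all values of the parameters.

\section{Small amplitude approximation}
\label{small}

We work with the class of lattices (cf.\ \cite{HLM})
\begin{equation}
i\dot q_n+f(|q_n|^2)(q_{n+1}+q_{n-1}-2q_n)-g(|q_n|^2)q_n=0,
\qquad g(\rho^2)=0,\quad f(\rho^2)>0,\quad g'(\rho^2)>0,
\label{lattice}
\end{equation}
with real smooth $f,g$. All estimates are uniform over a fixed \emph{family} of such lattices. In a family, $\rho$, $f(\rho^2)$ and $g'(\rho^2)$ are bounded and bounded away from zero, and each derivative of $f,g$ is uniformly bounded within a fixed distance of $\rho^2$. Any compact part of the region (\ref{salerno}) is a family.

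Put
\[
b=f(\rho^2)^{1/2},\qquad \lambda=\sqrt{2g'(\rho^2)}/b,\qquad
c=\rho b^2\lambda,\qquad B=(\rho\lambda)^{-2}.
\]
Here $c$ is the sound velocity, and from now on $t$ is measured in units of $1/c$. For $q_n=r_ne^{i\varphi_n}$ we define variables on sites and on bonds by
\[
N(n)=\frac{b^2}{2\rho}\int_{\rho^2}^{r_n^2}\frac{dI}{f(I)},\qquad
k(n+\tfrac12)=\frac{\varphi_{n+1}-\varphi_n}{\lambda}.
\]
The inverse function $r(N)$, and the function $G$ defined by $G(0)=0$ and $G'=g(r^2)/(c\lambda)$, have the expansions
\[
r=\rho+N+\tfrac12r''N^2+\dots,\qquad
G=\tfrac12N^2+\tfrac16g_3N^3+\tfrac1{24}g_4N^4+\dots.
\]
We use the operators $Dv(x)=v(x+\frac12)-v(x-\frac12)$, $Mv(x)=\frac12[v(x+\frac12)+v(x-\frac12)]$ and $\Delta=D^2$. Separating modulus and phase in (\ref{lattice}) gives
\begin{equation}
N_t=-D\frac{\delta H}{\delta k},\qquad k_t=-D\frac{\delta H}{\delta N},\qquad
H=\sum_{x\in\mathbb Z+1/2}h(MN,k,DN),
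\label{ham}
\end{equation}
where
\[
h=\tfrac12B(r_+-r_-)^2+Br_+r_-(1-\cos\lambda k)+\tfrac12[G(N_+)+G(N_-)],
\qquad N_\pm=MN\pm\tfrac12DN,\quad r_\pm=r(N_\pm).
\]
The function $h$ is even in its second and in its third argument.

The reduced equation, derived in Sec.~\ref{residual}, is
\begin{equation}
U_t+U_x+\alpha UU_x-\beta U_{xxx}+\gamma U^2U_x
+\mu(2U_xU_{xx}+UU_{xxx})-\tfrac1{180}U_{xxxxx}=0,
\label{master}
\end{equation}
with
\begin{equation}
\alpha=\frac{g_3}2+\frac3\rho,\qquad \beta=\frac B2-\frac1{24},\qquad
\gamma=\frac{g_4-\lambda^2}4+\frac{3r''}\rho-\frac9{\rho^2},\qquad
\mu=\frac1{12}\Big(\frac1\rho-r''\Big).
\label{coeff}
\end{equation}
For the Salerno model $\lambda=2/b$, $g_3=-z$, $g_4=z^2$ and $r''=-z-1/\rho$, where $z=2\eta\rho/b^2$. Thus $\alpha,\beta$ agree with (\ref{ab}). Since $z=6/\rho-2\alpha$ and $b^{-2}=4-\rho\alpha$, we also have
\[
\gamma=-4-21/\rho^2+O(\alpha),\qquad \mu=2/(3\rho)+O(\alpha).
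\]

Let $a,\varepsilon\in(0,1]$ be independent parameters. We fix a constant $C_0$ and take any $\nu\in(0,1]$ such that
\begin{equation}
\varepsilon\big[(|\alpha|+\beta_+)a+a^2+|\beta|\varepsilon^2+\varepsilon^4\big]\le C_0\nu,
\qquad \beta_+=\max(\beta,0).
\label{nu}
\end{equation}
In the region (\ref{salerno}) we have $3-4\eta\rho^2\ge3(1-\eta\rho^2)-\rho^2$, so that $\beta_+\le{\rm const}\,|\alpha|$. Hence $1/\nu$ can be taken there as the time on which the largest of the last five terms of (\ref{master}) acts.

We set $U=a\,u(\xi,\tau)$ with $\xi=\varepsilon(x-t)$, $\tau=\nu t$, and write $u_j=\partial_\xi^ju$. Then (\ref{master}) is the case $F=0$ of
\begin{equation}
u_\tau+A_1uu_1-A_2u_3+A_3u^2u_1+A_4(2u_1u_2+uu_3)-A_5u_5=F,
\label{scaled}
\end{equation}
with the bounded coefficients
\begin{equation}
(A_1,\dots,A_5)=\frac\varepsilon\nu\Big(\alpha a,\ \beta\varepsilon^2,\ \gamma a^2,\ \mu a\varepsilon^2,\ \frac{\varepsilon^4}{180}\Big).
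\label{A}
\end{equation}
The defect $F$ will allow us to drop the terms that are small in a given regime.

From two solutions $u^\pm$ of (\ref{scaled}) we build a right-moving and a left-moving wave,
\begin{equation}
U^\pm=a\,u^\pm(\xi^\pm,\nu t),\quad \xi^\pm=\varepsilon(\pm x-t),\qquad
\bar N=\sum_\pm\big(U^\pm+V[U^\pm]\big),\quad
\bar k=\sum_\pm\pm\big(U^\pm-V[U^\pm]\big).
\label{ansatz}
\end{equation}
The correction $V$ is the differential polynomial (\ref{V}) below and has size $a(a+\varepsilon^2)$. We assume that, for $0\le\tau\le T$ and some $\Lambda\ge2$,
\begin{equation}
\|u^\pm\|_{L^\infty}+\|u_1^\pm\|_{H^{20}}\le\Lambda,\qquad
\|F^\pm\|_{H^{12}}\le\delta\le1,
\label{bound}
\end{equation}
with $F^\pm$ continuous in $\tau$. The profiles may therefore be steps. If both waves are present we also assume, with $\langle\xi\rangle=(1+\xi^2)^{1/2}$,
\begin{equation}
u^\pm(-\infty,\tau)=0,\qquad
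\sum_{j=1}^{12}\int\langle\xi\rangle^4(u^\pm_j)^2\,d\xi\le\Lambda^2.
\label{decay}
\end{equation}

\medskip\noindent\textbf{Theorem.}
\emph{Let $u^\pm$ satisfy (\ref{scaled})--(\ref{bound}), and let either $u^-=0$ or (\ref{decay}) hold. Put $\delta_*=\delta+a+\varepsilon^2$, and suppose that at $t=0$}
\[
\|(N-\bar N,k-\bar k)\|_{\ell^2}\le\Lambda\,a\varepsilon^{-1/2}\delta_*.
\]
\emph{There is a constant $K\le C_1\Lambda^{C_1}$, with $C_1$ depending only on the family and on $C_0$, for which the following holds. If $Ke^{KT}\delta_*\le\varepsilon^{1/2}$, then the solution of (\ref{lattice}) exists for $0\le t\le T/\nu$, and}
\begin{equation}
\|(N-\bar N,k-\bar k)\|_{\ell^2}
+\sup_n\big||q_n|-\rho-U^+-U^-\big|
\le Ke^{K\nu t}\,a\varepsilon^{-1/2}\delta_*.
\label{main}
\end{equation}

A pulse has $\ell^2$ norm of order $a\varepsilon^{-1/2}$, so the relative error is $O(\delta_*)$. If also $\|u^\pm\|_{L^2}\le\Lambda$, the terms $V$ are within the error and can be omitted, after enlarging $\Lambda$. In particular, the theorem covers all data
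\[
|q_n|=\rho+a\mathcal A(\varepsilon n),\qquad k(x)=a\mathcal B(\varepsilon x)
\]
with Schwartz functions $\mathcal A,\mathcal B$. One takes $u^\pm(\xi,0)=\frac12(\mathcal A\pm\mathcal B)(\pm\xi)$. The required solutions are supplied by the next statement.

\medskip\noindent\textbf{Proposition.}
\emph{Consider (\ref{scaled}) with $F=0$, any bounded coefficients, and data $u^0$ whose derivative is a Schwartz function.}

\emph{(a) Suppose that $A_5>0$ and $A_4^2/\theta+\theta(A_2)_+^2\le C_2A_5$ for some $\theta\in(0,1]$. Then a solution obeying (\ref{bound}) exists on an interval $[0,T]$. Here $T$ and $\Lambda$ depend only on $u^0$, $C_2$ and the bound on the coefficients.}

\emph{(b) If $u^0(-\infty)=0$, every solution obeying (\ref{bound}) on $[0,T]$ also obeys (\ref{decay}) there, with a larger $\Lambda$.}
\medskip

The coefficients (\ref{A}) always satisfy the condition in (a). Indeed, by (\ref{nu}),
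\begin{equation}
\theta=\frac a{a+\beta_+}\qquad\text{gives}\qquad
\frac{a^2}\theta+\theta\beta_+^2\le a^2+2a\beta_+\le\frac{2C_0\nu}\varepsilon.
\label{theta}
\end{equation}
Thus the theorem applies on an interval of $\tau$ that is independent of all parameters.

We now specialize to (\ref{salerno}). We use the known fact that the KdV, Gardner, Kawahara and KdV(2) equations have global solutions for data in $H^\infty$ \cite{Saut,Kato,KePi}. For these equations and Schwartz data, $T$ is therefore arbitrary. In comparing with \cite{KSK}, note that there the wave moves to the left, the time is not multiplied by $c$, and $\varepsilon$ denotes the amplitude.

\subsection{KdV equation}

For fixed $\alpha,\beta\neq0$ take $a=\varepsilon^2$ and $\nu=\varepsilon^3$. A solution of
\begin{equation}
u_\tau+\alpha uu_1-\beta u_3=0
\label{kdv}
\end{equation}
has defect $\delta=O(\varepsilon^2)$. The error (\ref{main}) is $O(\varepsilon^{7/2})$ for $t\le T\varepsilon^{-3}$.

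\subsection{mKdV equation}

Fix $\rho^2>3/4$ and choose $\eta$ so that $\alpha=\alpha_1\varepsilon$. Take $a=\varepsilon$ and $\nu=\varepsilon^3$. A solution of the Gardner equation
\begin{equation}
u_\tau+\alpha_1uu_1-\Big(4+\frac{21}{\rho^2}\Big)u^2u_1
+\frac{4\rho^2-3}{96\rho^2}\,u_3=0
\label{mkdv}
\end{equation}
has $\delta=O(\varepsilon)$. The error is $O(\varepsilon^{3/2})$ for $t\le T\varepsilon^{-3}$. At $\alpha_1=0$ this is the mKdV equation of \cite{KSK}.

\subsection{Fifth-order KdV equation}

Let $\beta=\beta_1\varepsilon^2$ and $\alpha=\alpha_0+O(\varepsilon^2)$ with $\alpha_0\ne0$. Take $a=\varepsilon^4$ and $\nu=\varepsilon^5$. A solution of the Kawahara equation
\[
u_\tau+\alpha_0uu_1-\beta_1u_3-\tfrac1{180}u_5=0
\]
has $\delta=O(\varepsilon^2)$. The error is $O(\varepsilon^{11/2})$ for $t\le T\varepsilon^{-5}$. The equation of \cite{KSK} is the case $\beta_1=0$.

\subsection{KdV(2) equation}

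Let $\eta=1-\eta_1\varepsilon^2$ and $\rho^2=\frac34+\rho_1\varepsilon^2$, and take $a=\varepsilon^2$, $\nu=\varepsilon^5$. Up to $O(\varepsilon^2)$,
\[
A_1=\tfrac8{\sqrt3}(3\eta_1-4\rho_1),\quad
A_2=\tfrac1{18}\big(\tfrac94\eta_1-4\rho_1\big),\quad
A_3=-32,\quad A_4=\tfrac4{3\sqrt3},\quad A_5=\tfrac1{180}.
\]
With $u=-v/(8\sqrt3)$ and $\tau=45\tau'$, the limiting equation becomes
\begin{equation}
v_{\tau'}=\tfrac{15}2v^2v_1+5v_1v_2+\tfrac52vv_3+\tfrac14v_5
+\big(\tfrac{45}8\eta_1-10\rho_1\big)(6vv_1+v_3)+\tfrac{45}4\eta_1vv_1.
\label{kdv2}
\end{equation}
Part (a) of the proposition applies to it with $\theta=1$. On the interval of existence the error is $O(\varepsilon^{7/2})$ for $t\le T\varepsilon^{-5}$.

At $\eta_1=\rho_1=0$, Eq.~(\ref{kdv2}) is KdV(2). Along the AL line $\eta_1=0$ it is a combination of the first two flows of the hierarchy. A departure from this line shifts the coefficient of the KdV flow and adds the last term.

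For a general lattice (\ref{lattice}) with $\alpha=\beta=0$, the limit is a rescaled KdV(2) equation exactly when $\gamma=-54\mu^2\neq0$. Its appearance thus depends on three relations between Taylor coefficients, and does not require the lattice to be integrable.

\section{Proof of the error estimate}
\label{proof}

Below, $C$ and the constants in $O(\cdot)$ are bounded by a fixed power of $\Lambda$ times a constant depending on the family and on $C_0$. Taking $K$ large, we may assume that $Ca$ and $C\varepsilon$ are small. For lattice functions, $\|\cdot\|$ is the $\ell^2$ norm. If $u^-=0$, all objects belonging to the left-moving wave are omitted.

\subsection{The residual}
\label{residual}

To each profile we attach an envelope
\begin{equation}
w(\xi,\tau)=\sech\xi+\int\sech(\xi-\xi')\sum_{j=1}^{12}u_j(\xi',\tau)^2\,d\xi',
\qquad \psi=w^{1/2}.
\label{w}
\end{equation}
Each derivative of $\sech$ is bounded by a multiple of $\sech$. Together with the local Sobolev inequality and (\ref{scaled}), this gives
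\begin{equation}
|\partial_\xi^lw|\le C_lw,\quad |\partial_\xi^l\psi|\le C_l\psi,\quad
|u_j|\le C\psi\ \ (1\le j\le11),\quad
\sup w+\int(w+|w_\tau|)\,d\xi\le C,
\label{wprop}
\end{equation}
where the $C_l$ are absolute constants. In particular $w\le C\psi$, and $w$ changes by a bounded factor over a bounded distance. We shall also use that a function $v(\xi)$ sampled with step $\varepsilon$ has $\ell^2$ norm at most $C\varepsilon^{-1/2}\|v\|_{H^1}$.

The overlap of the two waves is measured by
\[
\chi=\psi^+(|u^-|+\psi^-)+\psi^-(|u^+|+\psi^+),
\]
where each function is evaluated at its own $\xi^\pm$. For a single wave we put $\chi=0$. Under (\ref{decay}) we have $\psi\le C\langle\xi\rangle^{-2}$, and $|u|\le C\langle\xi\rangle^{-3/2}$ for $\xi\le0$. Since $\xi^++\xi^-=-2\varepsilon t$, one of $\xi^\pm$ is at most $-\varepsilon t$. Hence $\chi\le C\langle\varepsilon t\rangle^{-5/4}\sum_\pm\langle\xi^\pm\rangle^{-3/4}$, and
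\begin{equation}
\sup\chi+\varepsilon^{1/2}\|\chi\|\le C\langle\varepsilon t\rangle^{-5/4}.
\label{chi}
\end{equation}

Consider first one right-moving wave. Equations (\ref{ham}) make sense for continuous $x$, with $H=\int h\,dx$. Give each field degree $1$ and each derivative degree $\frac12$. Since $h$ is even in $DN$, only even numbers of derivatives occur. Expanding $h$, we find $H=\frac12\int(N^2+k^2)+H_3+H_4+\dots$, where
\begin{align*}
H_3&=\int\Big[\frac{g_3}6N^3+\frac{Nk^2}\rho+\frac B2N_x^2\Big]dx,\\
H_4&=\int\Big[\frac{g_4}{24}N^4+\frac{1+\rho r''}{2\rho^2}N^2k^2-\frac{\lambda^2}{24}k^4
+Br''NN_x^2+\frac{k^2N_{xx}}{8\rho}-\frac B{24}N_{xx}^2\Big]dx.
\end{align*}
With $N=U+V$ and $k=U-V$, the equations become
\begin{equation}
U_t=-D\big[U+\tfrac12\partial_U(H_3+H_4+\dots)\big],\qquad
V_t=D\big[V+\tfrac12\partial_V(H_3+H_4+\dots)\big].
\label{UV}
\end{equation}
Here $\partial_U,\partial_V$ are variational derivatives and $D=\partial_x+\partial_x^3/24+\partial_x^5/1920+\dots$.

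In the second equation replace $V_t$ by $-V_x$ and cancel one $\partial_x$. The terms of degrees $2$ and $3$ then balance if $V=V_2+V_3$, where
\begin{equation}
V_2=-\tfrac14\partial_VH_3=\Big(\frac1\rho-\frac\alpha4\Big)U^2+\frac B4U_{xx},\qquad
V_3=-\tfrac14\big(\partial_V^2H_3\,V_2+\partial_VH_4\big)+\tfrac1{48}(V_2)_{xx}.
\label{V}
\end{equation}
All derivatives of $H_3,H_4$ are taken at $V=0$. Since $\partial_VH_3=-4V_2$, we have $\partial_U\partial_VH_3\,V_2=-2\partial_U\int V_2^2$. To the same degree, the first equation of (\ref{UV}) is therefore
\[
U_t=-D\big[U+\partial_U\mathcal H\big],\qquad
\mathcal H=\tfrac12(H_3+H_4)\big|_{V=0}-\int V_2^2\,dx.
\]
The degree-$3$ part of $\mathcal H$ is $\int(\frac16\alpha U^3+\frac14BU_x^2)\,dx$. The degree-$4$ part, up to terms proportional to $\alpha$, is
\[
\int\Big[\frac\gamma{12}U^4+\Big(\frac{Br''}2-\frac1{8\rho}+\frac B\rho\Big)UU_x^2
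-\Big(\frac B{48}+\frac{B^2}{16}\Big)U_{xx}^2\Big]dx.
\]
At $B=\frac1{12}$, that is at $\beta=0$, the coefficient of $UU_x^2$ equals $-\mu/2$. The total coefficient of the fifth derivative in the equation is $\frac1{1920}-\frac B{16}-\frac{B^2}8$, which equals $-\frac1{180}$ there. This gives (\ref{master}).

Four kinds of terms have been left out.

(i) The expansions of the degree-$4$ coefficients leave $O(\alpha)U^2U_x$, $O(\beta)U_{xxxxx}$, and quadratic terms with three derivatives and coefficients $O(|\alpha|+|\beta|)$. The term $\frac\alpha{48}(U^2)_{xxx}$ produced by $D$ is of the last type. By (\ref{nu}), all of them are $O(a\nu(a+\varepsilon^2)\psi)$.

(ii) There are Taylor remainders. We expand in the fields up to third order. In the part of order $l$ we expand the shifts with a remainder containing $8-2l$ derivatives. The outer $D$ is an average of $\partial_x$ and supplies one more derivative. So each remainder contains a differentiated factor, and at most $7+4=11$ derivatives fall on $u$. These terms, and the higher-degree terms produced by substituting (\ref{V}), are $O(a\varepsilon(a+\varepsilon^2)^3\psi)$. By (\ref{nu}) this is again $O(a\nu(a+\varepsilon^2)\psi)$.

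(iii) The term $V_t+V_x=V'[U](a\nu u_\tau)$ has norm $O(a\nu(a+\varepsilon^2)\varepsilon^{-1/2})$.

(iv) The defect $a\nu F$ has norm $O(a\nu\delta\varepsilon^{-1/2})$.

The left-moving wave is treated through the symmetry $x\to-x$, $k\to-k$ of (\ref{ham}). For the sum of the two waves, Taylor's formula gives additional terms containing one factor from each wave. After $D$ is applied, they are $O(a^2\varepsilon\chi)$.

Let $\mathcal R_N=\bar N_t+D\,\delta H/\delta k$ and $\mathcal R_k=\bar k_t+D\,\delta H/\delta N$ be evaluated on (\ref{ansatz}). We have proved that $\mathcal R=(\mathcal R_N,\mathcal R_k)$ satisfies
\begin{equation}
\|\mathcal R\|\le Ca\varepsilon^{-1/2}\big[\nu\delta_*+a\varepsilon\langle\varepsilon t\rangle^{-5/4}\big].
\label{res}
\end{equation}

\subsection{Weighted energy}

Put $R=N-\bar N$, $Q=k-\bar k$, $Y=(MN,k,DN)$ and $\bar Y=(M\bar N,\bar k,D\bar N)$. We write
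\[
y=Y-\bar Y=(m,Q,d),\qquad m=MR,\quad d=DR.
\]
Since $R(x\pm\frac12)=m\pm d/2$, the norms of $y$ and $(R,Q)$ are equivalent. The error obeys a locally Lipschitz differential equation in $\ell^2$, and $q_n$ is recovered from $N,k$ by integrating the phase at one site. It is therefore enough to prove an a priori bound under the assumption
\begin{equation}
\sup|y|\le a
\label{boot}
\end{equation}
and then to improve this assumption.

Define
\[
e=h(Y)-h(\bar Y)-\nabla h(\bar Y)\cdot y,\qquad Z=\nabla h(Y)-\nabla h(\bar Y).
\]
Since $h''(0)={\rm diag}(1,1,B+\frac14)$, the density $e$ is comparable to $|y|^2$. The error equations are
\[
R_t=-DZ_2-\mathcal R_N,\qquad Q_t=-D(MZ_1-DZ_3)-\mathcal R_k.
\]
Inserting them in $e_t=Z\cdot y_t+\bar Y_t\cdot(Z-h''(\bar Y)y)$, we obtain the exact balance
\begin{equation}
e_t+DJ=\bar Y_t\cdot\big(Z-h''(\bar Y)y\big)-Z\cdot(M\mathcal R_N,\mathcal R_k,D\mathcal R_N).
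\label{balance}
\end{equation}
The flux is
\[
J(n)=\tfrac12(Z_1^lZ_2^r+Z_2^lZ_1^r)+Z_3^lZ_2^r-Z_2^lZ_3^r,
\qquad Z^l=Z(n-\tfrac12),\quad Z^r=Z(n+\tfrac12).
\]

With $\theta$ from (\ref{theta}), set
\[
W=1+\theta\sum_\pm\int_{-\infty}^{\xi^\pm}w^\pm(\xi,\nu t)\,d\xi,\qquad E=\sum_xWe.
\]
By (\ref{wprop}), $1\le W\le C$ and $W_t=-\theta\varepsilon(w^++w^-)+O(\nu)$. Summation by parts in (\ref{balance}) gives
\begin{equation}
\frac{dE}{dt}\le\sum_\pm(-\theta\varepsilon P^\pm+S^\pm)+C\nu\|y\|^2+C\|\mathcal R\|\,\|y\|,
\label{dE}
\end{equation}
where
\[
P^+=\sum_xw^+e-\sum_n\omega J,\qquad
\omega(n)=\int_{n-1/2}^{n+1/2}w^+dx,\qquad
S^+=\sum_xW\,\bar Y^+_t\cdot\big(Z-h''(\bar Y)y\big).
\]
Here $\bar Y^+$ is the contribution of the right-moving wave to $\bar Y$. The quantities $P^-,S^-$ are the mirror images of $P^+,S^+$ and obey the same estimates. We treat the right-moving wave and drop its superscript.

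The flux term is a quadratic form in $Z$,
\[
\sum_n\omega J=\tfrac12\sum_xZ\cdot\mathcal LZ.
\]
With $\omega_\pm=\omega(x\pm\frac12)$, the symmetric operator $\mathcal L$ is given by
\begin{equation}
\begin{split}
(\mathcal LZ)_1&=\tfrac12\big[\omega_+Z_2(x+1)+\omega_-Z_2(x-1)\big],\\
(\mathcal LZ)_2&=\omega_+(\tfrac12Z_1-Z_3)(x+1)+\omega_-(\tfrac12Z_1+Z_3)(x-1),\\
(\mathcal LZ)_3&=\omega_+Z_2(x+1)-\omega_-Z_2(x-1).
\end{split}
\label{Lop}
\end{equation}

\subsection{Quadratic terms}

Write $\|v\|_w^2=\sum wv^2$, the sum being over the grid on which $v$ is defined. Shifts, $M$ and $D$ are bounded in this norm. Put
\[
s=Q-m,\qquad L=\|R\|_w,\qquad X=\|\Delta R\|_w,\qquad \Gamma^2=\|s\|_w^2+X^2.
\]
Let $P_2$ be obtained from $P$ by replacing $e$ with $e_2=\frac12y\cdot h''(0)y$ and $Z$ with $Z^{(1)}=h''(0)y$. We claim that
\begin{equation}
P_2\ge c_0\Gamma^2-C(\beta_+^2+|\beta|\varepsilon^2+\varepsilon^4)L^2,
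\label{flux}
\end{equation}
where $c_0>0$ depends only on the family.

We shall use the identities
\begin{equation}
\sum wv\Delta v=-\sum Mw\,(Dv)^2+\tfrac12\sum\Delta w\,v^2,\qquad
(Mv)^2=M(v^2)-\tfrac14(Dv)^2.
\label{ident}
\end{equation}
The first one, with $v=R$, gives
\begin{equation}
\|d\|_w^2\le C(XL+\varepsilon^2L^2).
\label{interp}
\end{equation}
Put $\zeta=\varepsilon\|d\|_w+\varepsilon^2L$. By (\ref{interp}), $\zeta\le\sigma X+C_\sigma\varepsilon^2L$ for every $\sigma>0$. We write $\simeq$ for equality up to $O(\zeta X+\zeta^2)$.

Primes on $w$ will denote derivatives in $x$. By (\ref{wprop}), $|w^{(l)}|\le C\varepsilon^lw$, and
\[
M\omega=w+\tfrac16w''+O(\varepsilon^4w),\qquad D\omega=O(\varepsilon w),\qquad
\Delta\omega=w''+O(\varepsilon^4w).
\]
Since $m(x\pm1)\mp\frac12d(x\pm1)=R(x\pm\frac12)$, the second line of (\ref{Lop}) becomes
\begin{equation}
\Phi:=(\mathcal LZ^{(1)})_2
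=M\omega\,(m-2B\Delta m)+D\omega\,\big[(\tfrac14-B)d-\tfrac12B\Delta d\big]
=:w\,(m-2B\Delta m+\phi).
\label{Phi}
\end{equation}
The function $\phi$ so defined satisfies $\|\phi\|_w\le C\zeta$.

Every term of $J$ contains exactly one factor $Z_2$, so the flux part of $P_2$ equals $-\sum Q\Phi$. Completing the square in $Q$, we get
\begin{equation}
2P_2\simeq\|Q-\Phi/w\|_w^2
+\sum w\big[(B+\tfrac14)d^2+4Bm\Delta m-4B^2(\Delta m)^2-2m\phi\big].
\label{square}
\end{equation}
Let $\Sigma=\sum w''R^2$. We have $Dm=Md$, $\Delta m=M\Delta R$ and $Dd=\Delta R$. From (\ref{ident}) it follows that $\sum w''m^2\simeq\Sigma$ and
\[
\sum wm\Delta m\simeq-\|d\|_w^2+\tfrac14X^2+\tfrac12\Sigma,\qquad
\sum w(\Delta m)^2\le\sum Mw\,(\Delta R)^2\simeq X^2.
\]
For the last term of (\ref{square}), note that $md=\frac12D(R^2)$. Summation by parts gives
\[
\sum D\omega\,md\simeq-\tfrac12\Sigma,\qquad
\sum D\omega\,m\Delta d=-\sum D(mD\omega)\,\Delta R\simeq0.
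\]
Also $\sum(M\omega-w)m^2\simeq\frac16\Sigma$ and $\sum(M\omega-w)m\Delta m\simeq0$. Hence
\[
\sum wm\phi\simeq\big[\tfrac16-\tfrac12(\tfrac14-B)\big]\Sigma.
\]
Collecting these terms and using $B=\frac1{12}+2\beta$, we arrive at
\begin{equation}
2P_2\ge\|Q-\Phi/w\|_w^2-6\beta\|d\|_w^2+B(1-4B)X^2+2\beta\Sigma-C(\zeta X+\zeta^2).
\label{key}
\end{equation}
Thus both second-order terms carry the factor $\beta$.

If $B\le\frac18$, then $B(1-4B)\ge B/2$. If $B>\frac18$, then $\beta>\frac1{48}$ and $X^2\le C\beta_+^2L^2$. In both cases
\[
B(1-4B)X^2\ge\tfrac12BX^2-C\beta_+^2L^2.
\]
Next, $|\Sigma|\le C\varepsilon^2L^2$, and (\ref{interp}) gives
\[
6\beta\|d\|_w^2\le\sigma X^2+C_\sigma(\beta_+^2+|\beta|\varepsilon^2)L^2.
\]
Finally, $\|s\|_w\le\|Q-\Phi/w\|_w+C(X+\zeta)$ by (\ref{Phi}). Choosing $\sigma$ small in these inequalities proves (\ref{flux}).

\subsection{Cubic terms}

Let $\mathcal T=h'''(0)$ and $\mathbf n=(1,1,0)$. From the expression for $H_3$,
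\[
\mathcal T[\mathbf n,\mathbf n,\mathbf n]=g_3+6/\rho=2\alpha.
\]
Since $h$ is even in its third argument, every monomial of $\mathcal T$ contains either no third components or two of them. Decompose
\[
y=m\mathbf n+(0,s,d),\qquad \bar Y=\bar m\mathbf n+(0,\bar s,\bar d).
\]
By (\ref{ansatz}),
\[
|\bar Y|\le Ca,\qquad |\bar d|\le Ca\varepsilon,\qquad
|\bar s|\le Ca(a+\varepsilon^2)+Ca(|u^-|+\psi^-).
\]
Introduce the quantities
\[
\mathcal S=(|\alpha|a+a^2+a\varepsilon^2)|y|^2+a|y||s|+ad^2,\qquad
\Xi=a\Gamma\|y\|+\frac\nu\varepsilon\|y\|^2.
\]
We expand $\mathcal T$ in the above decomposition and use (\ref{boot}) together with $2\varepsilon|y||d|\le d^2+\varepsilon^2|y|^2$. This gives
\begin{equation}
\begin{split}
|\mathcal T[\bar Y,y,y]|+|\mathcal T[\bar Y,y,m\mathbf n]|&\le C(\mathcal S+|\bar s||y|^2),\\
|\mathcal T[y,y,y]|+a|\mathcal T[\mathbf n,y,y]|+a\varepsilon|\mathcal T[(0,0,1),y,y]|&\le C\mathcal S.
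\end{split}
\label{tri}
\end{equation}
The first identity of (\ref{ident}), with the weight $\psi$ in place of $w$, gives $\sum\psi d^2\le C(X\|y\|+\varepsilon^2\|y\|^2)$. Also $\sum\psi|y||s|\le\Gamma\|y\|$. By (\ref{nu}) and $w\le C\psi$, we conclude that
\begin{equation}
\sum(\psi+w)\mathcal S\le C\Xi,\qquad
\sum w|\bar s||y|^2\le C\Xi+Ca\sup\chi\,\|y\|^2.
\label{Xi}
\end{equation}

\emph{The source.} We have
\[
\bar Y^+_t=-a\varepsilon u_1\mathbf n+\big(0,0,O(a\varepsilon^2\psi)\big)+O(\nu),\qquad
Z-h''(\bar Y)y=\tfrac12\mathcal T[y,y,\cdot\,]+O(a|y|^2).
\]
Since $a^2\varepsilon\le C_0\nu$, the bounds (\ref{tri}) and (\ref{Xi}) yield
\begin{equation}
|S|\le C\varepsilon\Xi.
\label{source}
\end{equation}

\emph{The density.} Taylor's formula gives
\[
e-e_2=\tfrac12\mathcal T[\bar Y+\tfrac13y,y,y]+O(a^2|y|^2)=O(\mathcal S+|\bar s||y|^2).
\]

\emph{The flux.} Write $Z=Z^{(1)}+Z^{(2)}$. Then
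\[
Z^{(2)}=\mathcal T[\bar Y+\tfrac12y,y,\cdot\,]+O(a^2|y|)=O(a|y|),\qquad
|Z^{(2)}_3|\le Ca(|d|+\varepsilon|y|).
\]
The last bound holds because $\partial_3h-(B+\frac14)Y_3$ equals $Y_3$ times a smooth function vanishing at $0$. The flux part of $P-P_2$ is
\[
-\sum Z^{(2)}\cdot\mathcal LZ^{(1)}+O(a^2\|y\|^2).
\]
Put $Q=m+s$ in (\ref{Lop}). Up to terms linear in $s$,
\[
(\mathcal LZ^{(1)})_1=M\omega\,(m+\tfrac12\Delta m)+\tfrac12D\omega\,M^2d,\qquad
(\mathcal LZ^{(1)})_3=2M\omega\,M^2d+D\omega\,(m+\tfrac12\Delta m).
\]
Together with (\ref{Phi}), this shows that $\mathcal LZ^{(1)}=w(m\mathbf n+y')$, where
\[
\|y_1'\|_w+\|y_2'\|_w\le C(\Gamma+\varepsilon^2L),\qquad
\|y_3'\|_w\le C(\Gamma+\|d\|_w+\varepsilon L).
\]
By (\ref{tri}), $Z^{(2)}\cdot m\mathbf n=O(\mathcal S+|\bar s||y|^2)$. By (\ref{interp}),
\[
\sum w|Z^{(2)}\cdot y'|\le Ca(\Gamma\|y\|+\varepsilon^2\|y\|^2)\le C\Xi.
\]
Adding the density and flux terms and using (\ref{Xi}), we obtain
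\begin{equation}
|P-P_2|\le C\Xi+Ca\sup\chi\,\|y\|^2.
\label{cubic}
\end{equation}

\subsection{Completion of the proof}

From (\ref{flux}), (\ref{source}), (\ref{cubic}) and (\ref{nu}),
\[
-\theta\varepsilon P+S\le-c_0\theta\varepsilon\Gamma^2+Ca\varepsilon\Gamma\|y\|
+C\big(\nu+\theta\varepsilon\beta_+^2+a\varepsilon\sup\chi\big)\|y\|^2.
\]
The sum of the first two terms is at most $C\varepsilon a^2\theta^{-1}\|y\|^2$. By (\ref{theta}), both $\varepsilon a^2/\theta$ and $\theta\varepsilon\beta_+^2$ are $O(\nu)$. Hence (\ref{dE}) and (\ref{chi}) give
\[
\frac{dE}{dt}\le C\big[\nu+a\varepsilon\langle\varepsilon t\rangle^{-5/4}\big]E+C\|\mathcal R\|E^{1/2}.
\]
The integral of $a\varepsilon\langle\varepsilon t\rangle^{-5/4}$ over $t>0$ is $O(a)$. Gronwall's inequality and (\ref{res}) now yield
\[
\|y(t)\|\le Ce^{C\nu t}a\varepsilon^{-1/2}\delta_*.
\]
If $K$ is large and $Ke^{KT}\delta_*\le\varepsilon^{1/2}$, the right side is at most $a/2$. So (\ref{boot}) holds at $t=0$ and persists up to $t=T/\nu$. The second term of (\ref{main}) is bounded because $r-\rho=N+O(N^2)$ and $V=O(a(a+\varepsilon^2))$. The theorem is proved.

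\subsection{Solutions of the reduced equation}

It remains to prove the proposition. Norms in this subsection are $L^2$ norms.

(a) Add $\sigma u_6$, with $0<\sigma\le1$, to the right side of (\ref{scaled}). The resulting semilinear parabolic equation has a smooth local solution, which continues as long as $u-u^0$ is bounded in $H^{21}$. Define $w$ by (\ref{w}), and put
\[
v=u_{21},\qquad W=1+\theta\int_{-\infty}^\xi w,\qquad
\mathcal E=\|u-u^0\|^2+\int Wv^2.
\]
Constants may now depend on a bound for $\mathcal E$, but not on $\sigma$. Then (\ref{wprop}) holds, $|W_\tau|\le C$ and $\|u_\tau\|\le C$. Differentiating the equation, we find
\[
v_\tau=A_5v_5+A_2v_3-A_4(uv_3+23u_1v_2)+\Theta v_1+\sigma v_6+O_{L^2}(1),
\]
where $\Theta$ is a combination of $u$, $u^2$ and $u_2$. We multiply by $Wv$ and use
\[
\int Wvv_5=\int\big(-\tfrac52W'v_2^2+\tfrac52W'''v_1^2-\tfrac12W^{(5)}v^2\big),\qquad
\int Wvv_3=\int\big(\tfrac32W'v_1^2-\tfrac12W'''v^2\big).
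\]
The second identity is also used with $Wu$ in place of $W$. By interpolation, $\int Wvv_6\le C\|v\|^2$. Therefore
\[
\frac{d\mathcal E}{d\tau}\le-5\theta A_5\|\psi v_2\|^2
+C\big(|A_4|+\theta(A_2)_++\theta A_5\big)\int\psi v_1^2+C.
\]
Now $\int\psi v_1^2\le\|\psi v_2\|\,\|v\|+C\|v\|^2$. Young's inequality and the hypothesis of (a) give $d\mathcal E/d\tau\le C$. So $\mathcal E$ is bounded on an interval independent of $\sigma$. By local compactness, a subsequence converges to a solution as $\sigma\to0$.

(b) For $0\le l\le4$ put $p=\langle\xi\rangle^l$ and $I_l=\sum_{j=1}^{20-2l}\int pu_j^2$. The quantity $I_0$ is bounded by (\ref{bound}). For $l\ge1$, differentiate the equation $j$ times and multiply by $pu_j$.

After integration by parts, the linear terms contribute $O(I_{l-1})$. A nonlinear term with at least two differentiated factors contains a factor $u_i$ with $1\le i\le(j+3)/2$, and its other factors are bounded. It contributes $O(I_l)$. The remaining terms are $uu_{j+1}$, $u^2u_{j+1}$ and $uu_{j+3}$. Integration by parts reduces them to $O(I_l+I_{l-1})$ and a multiple of
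\[
\int pu_1u_{j+1}^2=-\int pu_1u_ju_{j+2}+\tfrac12\int(pu_1)''u_j^2=O(I_l).
\]
Hence $dI_l/d\tau\le C(I_l+I_{l-1})$. The calculation is uniform for the bounded weights $\langle\xi\rangle^l\langle\sigma\xi\rangle^{-l}$, which justifies it as $\sigma\to0$. Induction on $l$ bounds $I_4$. Finally, $u_\tau\in H^1$, so $u(-\infty,\tau)$ remains zero.

\section{Dissipationless shock waves}
\label{shock}

Consider one of the three integrable limits: KdV (\ref{kdv}), mKdV (\ref{mkdv}) with $\alpha_1=0$, or KdV(2) (\ref{kdv2}) with $\eta_1=\rho_1=0$. We use the corresponding values of $a$ and $\nu$.

For every $j$, each of these equations has a conserved integral of the form $\int u_j^2$ plus lower terms. By the Gagliardo--Nirenberg inequality, the lower terms are bounded by $\frac12\int u_j^2$ plus a polynomial in $\|u\|_{L^2}$. Thus $\|u(\tau)\|_{H^{21}}$ is bounded for all $\tau$ by a polynomial in $\|u(0)\|_{H^{21}}$. For a single pulse, $K$ is then independent of $T$. The approximation therefore holds up to $t=c_1\nu^{-1}\ln(1/\varepsilon)$ for some $c_1>0$.

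A shock with many oscillations arises from a wide pulse. Let $\mathcal U_0\in H^\infty$ and $0<\kappa\le1$, and take $u(\xi,0)=\mathcal U_0(\kappa\xi)$. Write
\[
u(\xi,\tau)=\mathcal U^\kappa(\kappa\xi,\kappa\tau).
\]
Then $\mathcal U^\kappa$ solves the same equation with $\kappa^2$ in front of the terms with three derivatives and $\kappa^4$ in front of the fifth derivative. This is the small-dispersion problem, whose dispersionless solution breaks at a time independent of $\kappa$.

\medskip\noindent\textbf{Corollary.}
\emph{Let the solution of (\ref{salerno}) have the initial values $|q_n|=\rho+a\,\mathcal U_0(\kappa\varepsilon n)$ and $k(x)=a\,\mathcal U_0(\kappa\varepsilon x)$. There is $p_0>0$ such that, for every $T_0>0$, all sufficiently small $\varepsilon$, and $[\ln(1/\varepsilon)]^{-p_0}\le\kappa\le1$,}
\begin{equation}
\sup_{0\le\kappa\nu t\le T_0}\ \sup_n
\Big|\frac{|q_n|-\rho}a-\mathcal U^\kappa\big(\kappa\varepsilon(n-t),\kappa\nu t\big)\Big|\le\varepsilon^{1/4}.
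\label{dsw}
\end{equation}

To prove this, note that $\|u(0)\|_{H^{21}}=O(\kappa^{-1/2})$. Hence the theorem applies with $u^-=0$, $T=T_0/\kappa$, and
\[
K\le C\kappa^{-p_1},\qquad \delta_*\le C\kappa^{-p_1}\varepsilon,
\]
for a fixed $p_1$ and with $C$ independent of $\kappa$ and $\varepsilon$. Choose $p_0=1/(2p_1+2)$. Then
\[
Ke^{KT}\delta_*\varepsilon^{-1/2}\le\varepsilon^{1/2}\exp\big(C'\sqrt{\ln(1/\varepsilon)}\big)\le\varepsilon^{1/4}
\]
for small $\varepsilon$. This verifies the smallness condition and gives (\ref{dsw}).

The time $T_0$ may exceed the breaking time, and $\kappa$ may tend to zero. The error in (\ref{dsw}) is at most $\exp(-\frac14\kappa^{-1/p_0})$, which is smaller than any power of $\kappa$. Consequently, every asymptotic formula for $\mathcal U^\kappa$ with an error of order a power of $\kappa$ holds for the lattice amplitude with the same error. This applies to the oscillatory zone of the KdV shock, analyzed in \cite{DVZ}.

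It also applies near the breaking point. Claeys and Grava \cite{CG} treated the KdV hierarchy with analytic, decaying data forming a single negative hump, under the conditions of their Assumptions 1.1 and a generic gradient catastrophe. They proved that, in the double scaling limit at the catastrophe, the solution equals
\[
u_c+{\rm const}\cdot\kappa^{2/7}\,\mathcal P+O(\kappa^{4/7}),
\]
where $u_c$ is the value at the breaking point and $\mathcal P$ is the real pole-free solution of the second Painlev\'e~I equation. Take such data, after the linear change of variables to the standard form of the equation. By (\ref{dsw}), the same profile describes the birth of the shock in the lattice, both in the KdV regime and at the KdV(2) point.

We have not proved the Whitham formulae of \cite{KSK} for the mKdV and KdV(2) shocks. The corollary shows that they describe the lattice as accurately as they describe those two equations.

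\section{Conclusion}

We have proved that Eq.~(\ref{master}) governs small long waves of the Salerno lattice on their natural time scale, uniformly on compact parts of the parameter region. The relative $\ell^2$ error is of order $a+\varepsilon^2$. The four formal reductions of \cite{KSK} follow with error bounds, including the mKdV and KdV(2) reductions, whose time scales lie beyond the reach of the usual energy estimate. The transitions between them are described by the Gardner and Kawahara equations and by Eq.~(\ref{kdv2}). The lattice reproduces the KdV, mKdV and KdV(2) shock waves with a dispersion parameter as small as a negative power of $\ln(1/\varepsilon)$.

The theorem holds for all lattices (\ref{lattice}), with one limitation. If $\beta>0$ and $|\alpha|\ll\beta$, the term $\beta_+a$ in (\ref{nu}) can make the time interval shorter than the natural one. This does not occur in the region (\ref{salerno}). That case, and shocks whose number of oscillations grows like a power of $1/\varepsilon$, are not treated here.

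\end{document}
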